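# A Short Proof of the Greedy Guarantee for Approximately Submodular Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Gölz and Procaccia model the placement of migrants as the maximization of a submodular function that is known only up to a relative error $\epsilon$. Their main theorem says that, under $P$ matroid constraints, the greedy algorithm loses at most a factor of $P+1+\frac{4\epsilon}{1-\epsilon}k$, where $k$ is the maximum size of a feasible set. We derive this theorem from the definitions by summing a single inequality. The proof does not partition an optimal solution, exchange its elements, or need the greedy gains to decrease. It also replaces the constant $4$ by $2$, which we show to be optimal.

## 1 Introduction

A migrant's chance of finding work depends on where she is placed, and Bansak et al. (2018) proposed choosing placements that maximize predicted employment. Gölz and Procaccia (2019) added competition for jobs to this approach. Competition makes the objective submodular, and the admissible placements are the sets independent in two matroids. Because the objective has to be learned or sampled, an algorithm sees only approximate values. Their main theorem shows that the greedy algorithm tolerates such errors, for any number of matroids.

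Their proof follows Fisher, Nemhauser, and Wolsey (1978). It splits an optimal solution according to the round in which the algorithm disposes of each element, and bounds the sizes of the parts using a lemma on spans. It then applies a rearrangement lemma, which requires the greedy gains to decrease. Errors destroy that property, so the gains are replaced by their running minima, and a second error estimate pays for the replacement.

All of these steps serve to follow one optimal solution through the run of the algorithm. We show that there is no need to do so.

### 1.1 Our Approach and Results

Let $f$ be the true objective and $S$ the greedy solution. We consider the best value obtainable by joining $S$ with a feasible set of size $n$:
$$v_n=\max\{f(S\cup T): T \text{ feasible},\ |T|=n\}.$$
Every feasible set of size $n$ contains an element that the algorithm could have taken in round $\lceil n/P\rceil$. Deleting this element from a maximizer bounds $v_n-v_{n-1}$ by the gain of that round plus one error term. Summing over $n$ finishes the proof. The round depends on $n$ alone, and the maximizers for different $n$ need not be related, so nothing has to be constructed or maintained.

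Section 3 carries this out. We obtain the factor $P+1+\frac{2\epsilon}{1-\epsilon}k$ for the same algorithm under the same hypotheses, and this factor is exact whenever $k>P$. Section 4, which is independent of the main result, shortens the other long proof of Gölz and Procaccia, the submodularity of their interview model.

### 1.2 Related Work

The closest argument is the analysis of the greedy algorithm on $P$-systems by Calinescu et al. (2011, Appendix B), which builds on Jenkyns (1976). It is the simplest earlier proof of the error-free bound that we know. It first establishes a decomposition: an optimal solution can be partitioned into blocks of at most $P$ elements, such that the elements of the $t$-th block are available in round $t$. It then charges each block to its round. Li et al. (2022) build such a decomposition by backward induction, and Takemori et al. (2020) carry estimation errors through it in a bandit setting.

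Our improved constant could also be derived from that decomposition, and applying our deletion step repeatedly to a fixed set would produce one. The recurrence for $v_n$ makes both the construction and the blockwise charging unnecessary. Of the earlier argument, we keep only the initial counting fact and the final telescoping sum. Another known route transforms an optimal solution into the greedy one by exchanges (Mestre 2006; Feldman, Harshaw, and Karbasi 2017). It needs an exchange lemma and a sequence of hybrid solutions, neither of which appears here.

The ingredients that enter our recurrence are not new. Lemma 3.2 is the classical fact that an intersection of $P$ matroids is a $P$-system (Jenkyns 1976; Korte and Hausmann 1978). Using augmentation to compare a greedy step with a larger independent set goes back to the additive case (Rado 1957; Gale 1968). The error estimate (3) is that of Horel and Singer (2016), who also obtained our factor for $P=1$. We prove all of these ingredients where we use them.

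Finally, Liu et al. (2023) obtain the error term $\frac{2\epsilon}{1-\epsilon}k$ for several matroids, with a leading term that can be brought close to $P$. Their result concerns an evolutionary algorithm and does not cover the greedy algorithm.

## 2 Preliminaries

Throughout, $N$ is a finite ground set. We write $A+j$ for $A\cup\{j\}$ and $A-j$ for $A\setminus\{j\}$.

A function $f:2^N\to\mathbb R$ is *normalized* if $f(\emptyset)=0$, and *monotone* if $f(A)\le f(B)$ whenever $A\subseteq B$. It is *submodular* if
$$f(B+j)-f(B)\le f(A+j)-f(A)\qquad\text{for all }A\subseteq B \tag{1}$$
and all $j\notin B$. For monotone $f$, inequality (1) also holds when $j\in B$, since its left side is then zero.

Let $0\le\epsilon<1$. (The restriction $\epsilon<1$ is implicit in the original theorem, whose proof divides inequalities by $1-\epsilon$.) A function $z:2^N\to\mathbb R$ is *$\epsilon$-approximately submodular*, with *underlying function* $f$, if $f$ is normalized, monotone and submodular, and
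$$(1-\epsilon)f(A)\le z(A)\le(1+\epsilon)f(A)\qquad\text{for all }A\subseteq N.$$
We abbreviate
$$\delta=\frac{2\epsilon}{1-\epsilon},\qquad\text{so that}\qquad 1+\delta=\frac{1+\epsilon}{1-\epsilon}.$$

A *matroid* on $N$ is a nonempty family of *independent* sets that is closed under taking subsets and satisfies the *augmentation axiom*: if $A$ and $B$ are independent and $|B|>|A|$, then $A+j$ is independent for some $j\in B\setminus A$.

We fix $P\ge1$ matroids $\mathcal F_1,\dots,\mathcal F_P$ and call the sets in $\mathcal F=\bigcap_p\mathcal F_p$ *feasible*. An element $j$ is *addable* to $A$ if $j\notin A$ and $A+j\in\mathcal F$.

## 3 Algorithmic Results

The greedy algorithm starts from $S^0=\emptyset$. In round $t$, it chooses an element $j$ addable to $S^{t-1}$ that maximizes $z(S^{t-1}+j)$, breaking ties arbitrarily, and sets $S^t=S^{t-1}+j$. Once no element is addable, it returns the current set $S$.

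Gölz and Procaccia describe the algorithm as examining candidates from best to worst and permanently discarding those that violate feasibility. This is the same algorithm: $\mathcal F$ is closed under subsets, so a discarded element never becomes addable again.

Set $S^t=S$ for $t>|S|$. Then every $S^t$ is a feasible subset of $S$ with $|S^t|\le t$. Moreover, for all $t\ge1$,
$$z(S^{t-1}+j)\le z(S^t)\qquad\text{whenever $j$ is addable to }S^{t-1}. \tag{2}$$
For $t\le|S|$ this is the greedy rule, and for $t>|S|$ there is no such $j$.

**Theorem 3.1.** *Let $z$ be $\epsilon$-approximately submodular with underlying function $f$. Let $\mathcal F$ be an intersection of $P$ matroids whose largest member has size $k$. Every set $S$ returned by the greedy algorithm on $z$ satisfies*
$$\max_{T\in\mathcal F}f(T)\le\Big(P+1+\frac{2\epsilon}{1-\epsilon}\,k\Big)f(S).$$

Since $f(S)\ge0$, this implies Theorem 3.1 of Gölz and Procaccia, which has $4\epsilon$ in place of $2\epsilon$. The matroids enter only through the following count.

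**Lemma 3.2.** *If $A,T\in\mathcal F$ and $|T|>P|A|$, then some element of $T$ is addable to $A$.*

*Proof.* The set $T_p=\{j\in T: j\in A\text{ or }A+j\notin\mathcal F_p\}$ is independent in $\mathcal F_p$, and none of its elements augments $A$ in that matroid. Hence $|T_p|\le|A|$. Some element of $T$ therefore lies outside $T_1\cup\dots\cup T_P$, and it is addable to $A$. ∎

*Proof of Theorem 3.1.* For $0\le n\le k$, let
$$v_n=\max\{f(S\cup T):T\in\mathcal F,\ |T|=n\}.$$
Fix $1\le n\le k$, let $T$ attain $v_n$, and put $t=\lceil n/P\rceil$. As $n>P(t-1)\ge P|S^{t-1}|$, Lemma 3.2 gives an element $j\in T$ that is addable to $S^{t-1}$. By (2),
$$f(S^{t-1}+j)\le\frac{z(S^{t-1}+j)}{1-\epsilon}\le\frac{z(S^t)}{1-\epsilon}\le(1+\delta)f(S^t). \tag{3}$$
Therefore
$$
\begin{aligned}
v_n-v_{n-1}&\le f(S\cup T)-f\big(S\cup(T-j)\big) &&\text{($T-j$ is feasible)}\\
&\le f(S^{t-1}+j)-f(S^{t-1}) &&\text{(by (1), as $S^{t-1}\subseteq S$)}\\
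&\le f(S^t)-f(S^{t-1})+\delta f(S) &&\text{(by (3), as $S^t\subseteq S$).}
\end{aligned}
$$
Sum this over $n=1,\dots,m$, where $m\le k$ is the size of an optimal solution. Each $t$ occurs at most $P$ times, and the gains $f(S^t)-f(S^{t-1})$, $t\ge1$, are nonnegative with total $f(S)$. Since $v_0=f(S)$ and $f$ is monotone,
$$\max_{T\in\mathcal F}f(T)\le v_m\le f(S)+Pf(S)+\delta kf(S). \qquad ∎$$

The short argument gives the exact worst case, as an example in Appendix A shows.

**Theorem 3.3.** *For all $k>P\ge1$ and $0\le\epsilon<1$, there are partition matroids, functions $f$ and $z$, and a run of the greedy algorithm for which Theorem 3.1 holds with equality.*

## 4 Submodular Objectives

To apply Theorem 3.1 to migration, one needs expected employment to be submodular. Gölz and Procaccia prove this for three models, of which only the *interview model* requires a long argument.

In this model, each locality has a fixed number of jobs for each profession. The migrants of that profession who are assigned there take turns in a uniformly random order. If $n$ jobs are open at migrant $i$'s turn, she takes one with probability $1-q_i^n$ and otherwise remains unemployed. Here $q_i\in[0,1]$ is the probability that a single application of hers fails at this locality, and $q_i^0=1$.

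**Theorem 4.1** (Gölz and Procaccia 2019). *In the interview model, the expected number of employed migrants is a submodular function of the set of assigned migrant–locality pairs.*

The original proof couples four runs of the process and analyzes them case by case. In Appendix B, we instead write the relevant second difference as one product of linear operators and read off its sign.

## 5 Discussion

The proof of Theorem 3.1 uses only two properties of $\mathcal F$: closure under subsets and Lemma 3.2. Both hold in any *$P$-system*, that is, any family closed under subsets in which the maximal feasible subsets of each set differ in size by a factor of at most $P$. Indeed, if no element of $T$ is addable to $A$, then $A$ is a maximal feasible subset of $A\cup T$, so $|T|\le P|A|$. The theorem thus extends to $P$-systems for every integer $P\ge1$.

For migration, where $P=2$, the guarantee becomes $3+\frac{2\epsilon}{1-\epsilon}k$. By Theorem 3.3, a better guarantee for the greedy algorithm would have to rest on further assumptions, such as the randomness of sampling errors or the structure of a particular employment model.

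## Appendix

### A Proof of Theorem 3.3

The ground set consists of an element $a$ and the disjoint sets
$$B=\{b_1,\dots,b_P\},\qquad X=\{x_1,\dots,x_{k-P}\},\qquad Y=\{y_1,\dots,y_{k-P}\}.$$
The $p$-th matroid forbids taking both $a$ and $b_p$. The first matroid also forbids taking both $x_i$ and $y_i$, for each $i$. Within each matroid the forbidden pairs are disjoint, so these are partition matroids. Independent sets of the first matroid have at most $k$ elements, and $B\cup Y$ is a feasible set of size $k$.

Define
$$f(A)=\min\{1,|A\cap(Y+a)|\}+(1+\delta)|A\cap B|+\delta|A\cap Y|.$$
Each summand is normalized, monotone and submodular. Let $z(A)=(1+\epsilon)f(A)$ if $A\subseteq X+a$, and $z(A)=(1-\epsilon)f(A)$ otherwise.

Since $(1-\epsilon)(1+\delta)=1+\epsilon$, every singleton outside $X$ has $z$-value $1+\epsilon$, while singletons in $X$ have value $0$. The algorithm may therefore begin with $a$, which blocks all of $B$. Whenever $a\in A\subseteq X+a$, adding any $x_i$ or $y_i$ to $A$ gives $z$-value $1+\epsilon$. The algorithm may thus continue with all of $X$, which blocks all of $Y$. It returns $S=X+a$ with $f(S)=1$, whereas
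$$f(B\cup Y)=1+(1+\delta)P+\delta(k-P)=P+1+\delta k. \qquad ∎$$

### B Proof of Theorem 4.1

We take two ideas from Gölz and Procaccia: the reduction to a fixed order, and the use of convexity in the number of open jobs. Propagating such properties through transition operators is a standard method for Markov chains (see, e.g., Keilson and Kester 1977).

Submodularity is preserved by sums and averages, and a uniformly random order of all migrants induces a uniformly random order on each subset. We may therefore fix one locality, one profession with $J$ jobs, and one order of all migrants of that profession. Let $o(A)$ be the expected number of jobs left open by a set $A$ of migrants. Employment is $J-o(A)$, so it suffices to show that
$$o(A+x+y)-o(A+x)-o(A+y)+o(A)\ge0 \tag{4}$$
for all distinct $x,y\notin A$.

For a sequence $g:\{0,1,2,\dots\}\to\mathbb R$, write $d_0=0$ and $d_n=g(n)-g(n-1)$ for $n\ge1$. Define linear operators $D_i$ and $Q_i$ by
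$$(D_ig)(n)=(1-q_i^n)\,d_n,\qquad Q_ig=g-D_ig.$$
Then $(Q_ig)(n)$ is the expectation of $g$ at the number of jobs open after migrant $i$'s turn, given that $n$ were open before. Hence $o(A)=(Q_{i_1}\cdots Q_{i_r}\,\mathrm{id})(J)$, where $i_1,\dots,i_r$ are the members of $A$ in order and $\mathrm{id}(n)=n$.

Let $C_0$, $C_1$ and $C_2$ be the sets of nonnegative, nondecreasing, and nondecreasing convex sequences, respectively. Because $1-q_i^n$ is nonnegative and nondecreasing in $n$, the operator $D_i$ maps $C_2$ into $C_1$ and $C_1$ into $C_0$.

The operator $Q_i$ maps each of the three sets into itself. For $C_0$, this holds because $Q_i$ takes an expectation. For $C_1$ and $C_2$, write $q=q_i$ and $e_n=(Q_ig)(n)-(Q_ig)(n-1)$. The claims follow from the identities, valid for $n\ge1$,
$$
\begin{aligned}
e_n&=q^nd_n+(1-q^{n-1})d_{n-1},\\
e_{n+1}-e_n&=q^{n+1}(d_{n+1}-d_n)+(1-q^{n-1})(d_n-d_{n-1})+q^{n-1}(1-q)^2d_n.
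\end{aligned}
$$

By symmetry, assume that $x$ precedes $y$. Let $U$, $V$ and $W$ be the ordered products of the $Q_i$ over the members of $A$ before $x$, between $x$ and $y$, and after $y$. By linearity, the left side of (4) equals
$$(U\,D_x\,V\,D_y\,W\,\mathrm{id})(J).$$
Reading from the right, $W\,\mathrm{id}$ lies in $C_2$, its image under $VD_y$ lies in $C_1$, and the image of that under $UD_x$ lies in $C_0$. This proves (4). ∎
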